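\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\wh{\widehat}
\def\uph{\upharpoonright}
\def\fA{\mathfrak A}

\begin{document}

\title{Root subspaces and eigenvalues of indefinite Sturm-Liouville operators: a short proof of Karabash's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Karabash's description of the eigenvalues, and of their multiplicities, for the functional model of an indefinite Sturm-Liouville operator with one turning point. Embedded eigenvalues and infinite multiplicities are included. Away from the eigenvalue every root vector is a rational function, and the boundary condition becomes a triangular linear system. This gives one formula for the root subspace, from which all cases of the theorem follow by counting dimensions.
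\end{abstract}

MSC-classes: 47E05, 34B24 (Primary) 47A75, 47B50 (Secondary)

\section{Introduction}

Let $H$ be a separable complex Hilbert space and let $J=J^*=J^{-1}$ act in $H$. An operator $T$ is called $J$-self-adjoint if $JT$ is self-adjoint. We deal with those $J$-self-adjoint $T$ for which the symmetric operator $T\cap T^*$ is densely defined, has deficiency indices $(2,2)$, and is simple, that is, has no nontrivial self-adjoint part. The basic example is
\[
A=\frac{\operatorname{sgn}x}{|r|}\Big(-\frac d{dx}\,p\,\frac d{dx}+q\Big),\qquad p>0,
\]
in $L^2((a,b),|r|\,dx)$, $a<0<b$, with separated self-adjoint boundary conditions (see \cite[Section 2.3]{K}).

Karabash \cite{K} showed that every such $T$ is unitarily equivalent to a model operator $\wh A$ built from two measures $d\Sigma_\pm$ and two real constants $C_\pm$. The main result of that paper \cite[Theorems 3.1 and 3.3]{K} lists the eigenvalues of $\wh A$ with their geometric and algebraic multiplicities. It covers eigenvalues in the essential spectrum, and it requires neither definitizability nor $\rho(\wh A)\neq\emptyset$. A special case is stated in \cite[Section 4]{KM}; for applications see \cite{KM,KK}.

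Off the supports of $d\Sigma_\pm$, the eigenvalues can be found from the theory of abstract Weyl functions \cite{DM91,DM95}. In the self-adjoint setting, the criterion for embedded eigenvalues goes back to Aronszajn \cite{A} and Donoghue \cite{D}. Related descriptions of eigenvalues or root subspaces are known under a global or local Pontryagin space assumption \cite{HL,BL}, and for rank-one perturbations of self-adjoint operators with discrete spectrum \cite[Section 3]{DH}. The only proof of the full theorem known to us is that of \cite{K}, where Jordan chains are computed vector by vector and case by case.

The present paper gives a shorter proof. Section \ref{s model} recalls the model. In Section \ref{s point} the whole root subspace is determined by one argument, valid at every point of $\C$ (Proposition \ref{p root}), and the theorem is read off from it. Beyond the definition of $\wh A$, only linear algebra and dominated convergence are used. Section \ref{s disc} compares the two proofs and says what is borrowed from \cite{K}. For completeness, the passage from $T$ to $\wh A$ is proved in the Appendix; Section \ref{s point} does not depend on it.

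\textbf{Notation.}
We write $\dom(S)$, $\ker S$, and $\sigma_p(S)$ for the domain, the kernel, and the set of eigenvalues of an operator $S$. The \emph{root vectors} of $S$ at $\la$ form the linear space $\mathcal L_\la(S):=\bigcup_{k\in\N}\ker(S-\la)^k$, whose closure is the root subspace. The \emph{algebraic multiplicity} of $\la$ is $\dim\mathcal L_\la(S)\in\{0,1,\dots,\infty\}$, and the \emph{geometric multiplicity} is $\dim\ker(S-\la)$. The indicator function of the point $\la$ is $\chi_{\{\la\}}$. If $\la\notin\R$, it vanishes on $\R$, and $d\Sigma(\{\la\}):=0$. An integral with respect to $d\Sigma_+-d\Sigma_-$ means the difference of two absolutely convergent integrals.

\section{The functional model}\label{s model}

\subsection{Preliminaries; the model of a symmetric operator}

Let $C\in\R$ and let $d\Sigma$ be a positive Borel measure on $\R$ with
\begin{equation}\label{e Sigma}
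\int_\R\frac{d\Sigma(t)}{1+t^2}<\infty,\qquad \int_\R d\Sigma(t)=\infty .
\end{equation}
Consider the functions $f\in L^2(\R,d\Sigma)$ such that $tf-c\in L^2(\R,d\Sigma)$ for some constant $c$. This constant is unique, since $1\notin L^2(\R,d\Sigma)$. For such $f$ put
\begin{equation}\label{e T}
T_\Sigma^*f=tf-c,\qquad \Gamma_0f=c,\qquad
\Gamma_1f=cC+\int_\R\Big(f-\frac{ct}{1+t^2}\Big)d\Sigma .
\end{equation}
The integrand is the product of $(t+i)^{-1}$ and an $L^2$-function, so the integral converges. The operator $T_\Sigma^*$ is the adjoint of the standard model of a simple symmetric operator with indices $(1,1)$ \cite[Section 5.2]{DM95}, but for us \eqref{e T} is just a definition. The associated Weyl function is
\begin{equation}\label{e M}
M_{\Sigma,C}(z)=C+\int_\R\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\Sigma(t),\qquad z\in\C\setminus\R .
\end{equation}

\subsection{The model of a $J$-self-adjoint operator}

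Take two pairs $(d\Sigma_\pm,C_\pm)$ as above, with the corresponding maps $\Gamma_0^\pm$, $\Gamma_1^\pm$, and put $\wh H=L^2(\R,d\Sigma_+)\oplus L^2(\R,d\Sigma_-)$. The model operator $\wh A=\wh A\{\Sigma_+,C_+,\Sigma_-,C_-\}$ is the restriction of $T_{\Sigma_+}^*\oplus T_{\Sigma_-}^*$ to the pairs $f=(f_+,f_-)$ that satisfy
\begin{equation}\label{e bc}
\Gamma_0^+f_+=\Gamma_0^-f_-,\qquad \Gamma_1^+f_+=\Gamma_1^-f_- .
\end{equation}

It is convenient to impose these conditions one at a time. Let $B$ be the restriction defined by the first of them alone. \emph{We identify a scalar function $u$ on $\R$ with the pair $(u,u)$.} Then $\dom(B)$ consists of those $f\in\wh H$ for which $tf-c\in\wh H$ with some $c\in\C$, and
\begin{equation}\label{e B}
Bf=tf-c,\qquad \wh A=B\uph\ker\ell,\qquad\text{where}\quad \ell(f):=\Gamma_1^+f_+-\Gamma_1^-f_- .
\end{equation}

\section{Point spectrum and root subspaces of the model operator}\label{s point}

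\subsection{Description of the point spectrum}

As in \cite{K}, a measure $d\Sigma$ splits $\C$ into three sets. Its atoms form the set $\fA_p(\Sigma)$. Any other point $\la$ belongs to $\fA_r(\Sigma)$ if $\int_\R|t-\la|^{-2}d\Sigma<\infty$, and to $\fA_0(\Sigma)$ if this integral diverges.

Fix $\la\in\C$, and put $a_\pm=d\Sigma_\pm(\{\la\})$ and $\Phi=M_{\Sigma_+,C_+}-M_{\Sigma_-,C_-}$. For $j\in\N$ consider the conditions
\begin{gather}
\int_{\R\setminus\{\la\}}\frac{d\Sigma_+(t)}{|t-\la|^{2j}}<\infty\quad\text{and}\quad
\int_{\R\setminus\{\la\}}\frac{d\Sigma_-(t)}{|t-\la|^{2j}}<\infty,\tag{$I_j$}\\
\lim_{\R\ni\ep\to0}\Phi^{(j-1)}(\la+i\ep)=0.\tag{$Z_j$}
\end{gather}

\begin{thm}[Theorems 3.1 and 3.3 of \cite{K}]\label{t main}
Let $d\Sigma_\pm$ satisfy \eqref{e Sigma} and let $C_\pm\in\R$. Then every eigenvalue of $\wh A$ has geometric multiplicity $1$, and the following statements hold.
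\begin{description}
\item[1)] If $\la\in\fA_0(\Sigma_+)\cup\fA_0(\Sigma_-)$, then $\la\notin\sigma_p(\wh A)$.
\item[2)] If $\la\in\fA_p(\Sigma_+)\cap\fA_p(\Sigma_-)$, then $\la\in\sigma_p(\wh A)$. The algebraic multiplicity of $\la$ exceeds $1$ if and only if $a_+=a_-$ and $(I_1)$ holds. In that case it is the greatest $k\in\{2,3,\dots,\infty\}$ such that $(I_j)$ and $(Z_{j-1})$ hold for all integers $j$ with $2\le j\le k-1$.
\item[3)] If $\la\in\fA_r(\Sigma_+)\cap\fA_r(\Sigma_-)$, then $\la\in\sigma_p(\wh A)$ if and only if $(Z_1)$ holds. In that case the algebraic multiplicity of $\la$ is the greatest $k\in\{1,2,\dots,\infty\}$ such that $(I_j)$ and $(Z_j)$ hold for all integers $j$ with $1\le j\le k$.
\item[4)] If $\la\in\fA_p(\Sigma_+)\cap\fA_r(\Sigma_-)$ or $\la\in\fA_r(\Sigma_+)\cap\fA_p(\Sigma_-)$, then $\la\notin\sigma_p(\wh A)$.
\end{description}
If, in addition,
\begin{equation}\label{e special}
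\int_\R\frac{d\Sigma_\pm(t)}{1+|t|}<\infty,\qquad C_\pm=\int_\R\frac{t\,d\Sigma_\pm(t)}{1+t^2},
\end{equation}
then $(Z_j)$ may be replaced throughout by
\begin{equation}\label{e moments}
\int_{\R\setminus\{\la\}}\frac{d\Sigma_+(t)}{(t-\la)^j}=\int_{\R\setminus\{\la\}}\frac{d\Sigma_-(t)}{(t-\la)^j}.
\end{equation}
\end{thm}

We first find the root vectors, and then deduce the theorem in Subsection \ref{ss mult}.

\subsection{Root vectors}

Let $E$ be the space of all $h\in\wh H$ that vanish for $t\ne\la$. Its dimension $\nu\in\{0,1,2\}$ is the number of nonzero masses among $a_+$, $a_-$. By \eqref{e T},
\begin{equation}\label{e E}
(B-\la)h=0,\qquad \ell(h)=a_+h_+(\la)-a_-h_-(\la)\qquad(h\in E).
\end{equation}
Define scalar functions on $\R$ by
\[
u_0=-\chi_{\{\la\}}\in E,\qquad
u_j(t)=\begin{cases}(t-\la)^{-j},&t\ne\la,\\ 0,&t=\la,\end{cases}\qquad j\in\N .
\]
Thus $(I_j)$ says that $u_j\in\wh H$. Since $(t-\la)u_1-1=u_0$ and $(t-\la)u_j=u_{j-1}$ for $j\ge2$, we have
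\begin{equation}\label{e shift}
(B-\la)u_j=u_{j-1}\qquad\text{whenever } u_j,\,u_{j-1}\in\wh H .
\end{equation}

Let $u=c_1u_1+\dots+c_nu_n$ with $c_n\neq0$. Near $\la$, each of $|u_1|,\dots,|u_n|$ is at most a constant times $|u|$; away from $\la$, each is $O((1+|t|)^{-1})$. Hence
\begin{equation}\label{e top}
u\in\wh H\quad\Longrightarrow\quad u_1,\dots,u_n\in\wh H .
\end{equation}
Also $u\notin E$, because $u$ has finitely many zeros and, by \eqref{e Sigma}, $d\Sigma_+$ is not concentrated on a finite set. So those of $u_1,u_2,\dots$ that lie in $\wh H$ are linearly independent modulo $E$.

Call $n\in\N$ \emph{admissible} if
\[
u_n\in\wh H\qquad\text{and}\qquad \ell(u_0)=\dots=\ell(u_{n-1})=0 .
\]
By \eqref{e shift} and \eqref{e top} this makes sense, and the admissible numbers form an initial segment of $\N$. Denote its length by $m\in\{0,1,\dots,\infty\}$, and put
\[
V=E\dotplus\operatorname{span}\{u_n:\ n\text{ is admissible}\},\qquad \dim V=\nu+m .
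\]

\begin{prop}\label{p root}
For every $\la\in\C$, \ $\mathcal L_\la(\wh A)=V\cap\ker\ell$.
\end{prop}

\begin{proof}
By \eqref{e E} and \eqref{e shift}, $B-\la$ maps $V$ into $V\cap\ker\ell\subset\dom(\wh A)$, and each vector of $V$ is annihilated by a power of $B-\la$. So $V\cap\ker\ell\subset\mathcal L_\la(\wh A)$.

Conversely, let $(\wh A-\la)^kf=0$. Then $\ell(f)=0$, and we must show that $f\in V$. By \eqref{e B}, each application of $\wh A-\la$ multiplies by $t-\la$ and subtracts a constant, the same in both components. Therefore $(t-\la)^kf$ is a scalar polynomial of degree less than $k$. Dividing by $(t-\la)^k$ for $t\neq\la$, we see that either $f\in E$, and we are done, or
\[
f=h+c_1u_1+\dots+c_nu_n,\qquad h\in E,\quad c_n\ne0 .
\]
Here $u_1,\dots,u_n\in\wh H$ by \eqref{e top}. The vectors $(\wh A-\la)^{n-j}f$, $0\le j<n$, lie in $\dom(\wh A)=\ker\ell$. By \eqref{e E} and \eqref{e shift}, this means that
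\begin{equation}\label{e triangle}
c_n\ell(u_j)+c_{n-1}\ell(u_{j-1})+\dots+c_{n-j}\ell(u_0)=0,\qquad j=0,\dots,n-1 .
\end{equation}
The system is triangular with $c_n\ne0$ on the diagonal, so $\ell(u_0)=\dots=\ell(u_{n-1})=0$. Thus $n$ is admissible and $f\in V$.
\end{proof}

\subsection{Multiplicities}\label{ss mult}

It remains to express $\ell(u_j)$ through $\Phi$ and to count. We have $\ell(u_0)=a_--a_+$. If $u_j\in\wh H$, then the constant $c$ in \eqref{e T} is $1$ for $j=1$ and $0$ for $j\ge2$, so
\begin{equation}\label{e lu}
\begin{aligned}
\ell(u_1)&=C_+-C_-+\int_\R\Big(u_1-\frac t{1+t^2}\Big)(d\Sigma_+-d\Sigma_-),\\
\ell(u_j)&=\int_\R u_j\,(d\Sigma_+-d\Sigma_-),\qquad j\ge2 .
\end{aligned}
\end{equation}

\begin{lem}[cf. Lemma 3.2 of \cite{K}]\label{l Phi}
Let $a_+=a_-$, $j\in\N$, and $u_j\in\wh H$. Then $(Z_j)$ is equivalent to $\ell(u_j)=0$.
\end{lem}

\begin{proof}
Let $z=\la+i\ep$ with small real $\ep\neq0$. The contributions of the point $t=\la$ cancel, so \eqref{e M} and \eqref{e lu} give
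\[
\frac{\Phi^{(j-1)}(z)}{(j-1)!}-\ell(u_j)=\int_{\R\setminus\{\la\}}\Big(\frac1{(t-z)^j}-\frac1{(t-\la)^j}\Big)(d\Sigma_+-d\Sigma_-).
\]
Whether $\la$ is real or not, $|t-z|\ge|t-\la|/2$ for all $t\in\R$ once $|\ep|$ is small. Hence the integrand is bounded by $2|\ep||u_1|^2$ if $j=1$, and by $(2^j+1)|u_1u_{j-1}|$ if $j\ge2$. These bounds are integrable by \eqref{e top}. By dominated convergence, the integral tends to $0$ as $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t main}]
An eigenvector satisfies $(t-\la)f=c$. If $\nu=0$, then $f=cu_1$. If $\nu>0$, evaluation at $t=\la$ gives $c=0$, so $f\in E\cap\ker\ell$; by \eqref{e E} this space has dimension $\nu-1\le1$. This proves the claim about geometric multiplicities.

By Proposition \ref{p root}, the algebraic multiplicity of $\la$ is $\varkappa=\dim(V\cap\ker\ell)$.

Let $\nu=0$. Then $\ell(u_0)=0$. The $u_n$ with admissible $n$ form a basis of $V$, and $\ell$ vanishes on all of them, except possibly the last one when $m<\infty$. So $\varkappa$ is the number of $n\in\N$ such that $u_n\in\wh H$ and $\ell(u_1)=\dots=\ell(u_n)=0$. By Lemma \ref{l Phi} this is 3). It also gives 1) for $\nu=0$, since there $u_1\notin\wh H$.

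Let $\nu>0$. Then $\ell$ is not identically zero on $E$, so $\varkappa=\nu+m-1$. If $\nu=1$, then $\ell(u_0)\ne0$, whence $m=0$ and $\varkappa=0$. This gives 4) and the rest of 1). If $\nu=2$, then $\varkappa=m+1$. Here $m\ge1$ means that $a_+=a_-$ and $u_1\in\wh H$. Given this, $m\ge k-1$ means that $u_j\in\wh H$ and $\ell(u_{j-1})=0$ for $2\le j\le k-1$. By Lemma \ref{l Phi} this is 2).

Finally, under \eqref{e special} the second formula in \eqref{e lu} holds for $j=1$ as well, so $\ell(u_j)=0$ is exactly \eqref{e moments}.
\end{proof}

\begin{rem}
\textbf{(1)} Proposition \ref{p root} exhibits a maximal Jordan chain. For $\nu=0$ it consists of the first $\varkappa$ of the functions $u_1,u_2,\dots$. For $\nu=2$ it is $u_0,u_1,\dots$ if $m=\infty$, and otherwise
\[
u_0,\ \dots,\ u_{m-1},\ \ u_m-a_+^{-1}\ell(u_m)\,(\chi_{\{\la\}},0).
\]

\textbf{(2)} The proof of Proposition \ref{p root} uses only the linearity of $\ell$. It therefore describes the root vectors of the restriction of $B$ to the kernel of any linear functional on $\dom(B)$.
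\end{rem}

\section{Discussion}\label{s disc}

The model and Theorem \ref{t main} are due to Karabash. The functions $u_j$, their boundary values \eqref{e lu}, and the use of dominated convergence to relate these values to $\Phi$ also come from \cite{K}. Imposing the two conditions \eqref{e bc} separately is customary in the coupling method \cite{DHMS,CD}.

What we add is Proposition \ref{p root}. In \cite{K} the equations $(\wh A-\la)y_j=y_{j-1}$ are solved successively, starting from an eigenvector whose form depends on the case. Each step brings new constants in both components, and at a common atom the constants of one step are further constrained by the next. The first steps are computed and the later ones are indicated. This is done under \eqref{e special}, and then again in general.

Here we start from an arbitrary root vector and apply $\wh A-\la$, so that no equation has to be solved except \eqref{e triangle}. Of the coefficients we need only know that the leading one is nonzero. All orders are handled together, and the cases of the theorem appear only in the final count, as the values of $\dim E$. That count also explains the shift of indices between statements 2) and 3). At a common atom the chain gains one vector at each end: it begins with $u_0$, and its last vector can be moved into $\ker\ell$ by an element of $E$.

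\appendix
\section{Appendix: Reduction to the model operator}

Let $S$ be a closed densely defined symmetric operator with deficiency indices $(1,1)$. A \emph{boundary triplet} for $S^*$ is given by a linear surjection $(\Gamma_0,\Gamma_1):\dom(S^*)\to\C^2$ satisfying Green's identity
\[
(S^*f,g)-(f,S^*g)=\Gamma_1f\,\overline{\Gamma_0g}-\Gamma_0f\,\overline{\Gamma_1g}.
\]
We use the standard facts \cite{DM91} that such a map exists, that its kernel is $\dom(S)$, and that $S^*\uph\ker\Gamma_0$ is self-adjoint.

\begin{thm}[Theorem 2.1 of \cite{K}]
Let $T$ be $J$-self-adjoint, and let $S=T\cap T^*$ be simple and densely defined with deficiency indices $(2,2)$. Then $T$ is unitarily equivalent to some $\wh A\{\Sigma_+,C_+,\Sigma_-,C_-\}$.
\end{thm}

Step 1 below condenses the argument of \cite[Section 2.2]{K} (see also \cite{DHMS,CD}). Step 2 is the usual construction of the model \eqref{e T} (cf. \cite{D,DM95}).

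\begin{proof}
\emph{Step 1.} From $T^*=JTJ$ we get $JSJ=S$. Hence $S=S_+\oplus S_-$, where $S_\pm$ are simple densely defined symmetric operators in $H_\pm=\ker(J\mp I)$, and $T\subset S^*$. Equip $X_\pm=\dom(S_\pm^*)/\dom(S_\pm)$ with the forms $\omega_\pm(f,g)=(S_\pm^*f,g)-(f,S_\pm^*g)$. The space $X_+\oplus X_-$ has dimension $4$. Its subspace $X=\dom(T)/\dom(S)$ has dimension $2$, because $JT$ is a self-adjoint extension of $S_+\oplus(-S_-)$.

If $f\in\dom(T)\cap H_\pm$, then $Tf=S^*f\in H_\pm$, so $T^*f=JTJf=Tf$ and $f\in\dom(S)$. Thus $X\cap X_\pm=\{0\}$. It follows that $\dim X_\pm=2$ and that $X$ is the graph of a linear bijection $W:X_-\to X_+$. The symmetry of $JT$ says that $W$ carries $\omega_-$ to $\omega_+$. By von Neumann's formula, the deficiency indices of $S_\pm$ are the numbers of positive and negative squares of $-i\omega_\pm$. So $S_+$ and $S_-$ have the same indices, which must be $(1,1)$.

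Choose a boundary triplet for $S_+^*$, regard $\Gamma_j^+$ as functionals on $X_+$, and put $\Gamma_j^-=\Gamma_j^+W$. This is a boundary triplet for $S_-^*$, and $T$ is the restriction of $S_+^*\oplus S_-^*$ defined by \eqref{e bc}.

\emph{Step 2.} We bring each of $S_\pm^*$, with its triplet, to the form \eqref{e T}, and omit the index $\pm$. Let $S_0=S^*\uph\ker\Gamma_0$, and take $g\in\ker(S^*-i)$ with $\Gamma_0g=1$. Green's identity gives
\begin{equation}\label{e Green}
\Gamma_1f=((S_0+i)f,g)\quad\text{for } f\in\dom(S_0),\qquad \Gamma_1g=C+i\|g\|^2
\end{equation}
with some $C\in\R$. By the first formula, the part of $S_0$ orthogonal to the cyclic subspace of $g$ is a self-adjoint part of $S$. Since $S$ is simple, $g$ is cyclic.

By the spectral theorem we may assume that $S_0$ is multiplication by $t$ in some $L^2(\R,d\Sigma)$ and that $g=(t-i)^{-1}$. Then \eqref{e Sigma} holds, because $g\in L^2(\R,d\Sigma)\setminus\dom(S_0)$. Both $S^*$ and $T_\Sigma^*$ have the domain $\dom(S_0)\dotplus\C g$. Finally, \eqref{e Green} and the identities
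\[
ig=tg-1,\qquad g-\frac t{1+t^2}=\frac i{1+t^2}
\]
show that $S^*$, $\Gamma_0$, $\Gamma_1$ agree with \eqref{e T} on $\dom(S_0)$ and at $g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} N. Aronszajn, \emph{On a problem of Weyl in the theory of singular Sturm-Liouville equations}, Amer. J. Math. \textbf{79} (1957), 597--610.

\bibitem{BL} J. Behrndt, A. Luger, \emph{An analytic characterization of the eigenvalues of self-adjoint extensions}, J. Funct. Anal. \textbf{242} (2007), 607--640.

\bibitem{CD} B. \'Curgus, V. Derkach, \emph{Partially fundamentally reducible operators in Kre\u{\i}n spaces}, Integral Equations Operator Theory \textbf{82} (2015), 469--518; arXiv:1407.7108.

\bibitem{DHMS} V. A. Derkach, S. Hassi, M. M. Malamud, H. S. V. de Snoo, \emph{Generalized resolvents of symmetric operators and admissibility}, Methods Funct. Anal. Topology \textbf{6} (2000), no. 3, 24--55.

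\bibitem{DM91} V. A. Derkach, M. M. Malamud, \emph{Generalized resolvents and the boundary value problems for Hermitian operators with gaps}, J. Funct. Anal. \textbf{95} (1991), 1--95.

\bibitem{DM95} V. A. Derkach, M. M. Malamud, \emph{The extension theory of Hermitian operators and the moment problem}, J. Math. Sci. \textbf{73} (1995), 141--242.

\bibitem{DH} O. Dobosevych, R. Hryniv, \emph{Spectra of rank-one perturbations of self-adjoint operators}, Linear Algebra Appl. \textbf{609} (2021), 339--364; arXiv:2006.12241.

\bibitem{D} W. F. Donoghue, \emph{On the perturbation of spectra}, Comm. Pure Appl. Math. \textbf{18} (1965), 559--579.

\bibitem{HL} S. Hassi, A. Luger, \emph{Generalized zeros and poles of $\mathcal N_\kappa$-functions: on the underlying spectral structure}, Methods Funct. Anal. Topology \textbf{12} (2006), no. 2, 131--150.

\bibitem{K} I. M. Karabash, \emph{A functional model, eigenvalues, and finite singular critical points for indefinite Sturm-Liouville operators}, in: Topics in Operator Theory, Oper. Theory Adv. Appl. \textbf{203}, Birkh\"auser, Basel, 2010, 247--287; arXiv:0902.4900. Statements are cited by their numbers in the arXiv version.

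\bibitem{KK} I. M. Karabash, A. S. Kostenko, \emph{Indefinite Sturm-Liouville operators with the singular critical point zero}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{138} (2008), 801--820; arXiv:math/0612173.

\bibitem{KM} I. M. Karabash, M. M. Malamud, \emph{Indefinite Sturm-Liouville operators $(\operatorname{sgn}x)(-\frac{d^2}{dx^2}+q(x))$ with finite-zone potentials}, Oper. Matrices \textbf{1} (2007), 301--368; arXiv:math/0610087.

\end{thebibliography}

\end{document}
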